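# Cooperative Relaying in Arbitrary Wireless Networks: Tight Bounds on the Gain from Accumulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much a wireless network can gain over ordinary multihop relaying when its receivers accumulate energy, or mutual information, from all earlier transmissions. The network has $n$ nodes at arbitrary positions in $\mathbb R^d$, a path loss exponent $\alpha\ge1$, and one message for $k$ destinations. We determine the order of the largest gain for all values of these parameters. It is $\Theta(1)$ for $\alpha>d$, $\Theta(\log(k+1))$ for $\alpha=d\ge2$, and $\Theta(\log n)$ in the remaining cases.

In particular, in the plane with free-space path loss, the shortest path is within a constant factor of the best accumulative route. The best previous bound was $O(\log n)$. The proof rests on a quantitative form of the Morse–Sard theorem at its critical exponent. The same orders hold for the delay saved by mutual-information accumulation. For one destination and unrestricted channel gains, we show that the largest gain is $(1+o(1))\ln n$.

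## I. Introduction

### A. Prior Work

In multihop relaying, a node decodes a message from one sufficiently strong transmission and discards the weaker ones. A single transmission may still serve several nodes [16]. Maric and Yates [11] and Hong and Scaglione [7] proposed that receivers should combine all the transmissions they overhear. The ratio between the minimum energies of the two modes of operation is the *gain from accumulation*. In dense planar networks with exponent two, this gain grows logarithmically when all nodes want the message [13].

Chen *et al.* [4] introduced the corresponding problem for one destination. They proved that finding the best accumulative route is NP-complete, and that the shortest path can be arbitrarily bad for general channel gains.

With rateless codes, receivers can accumulate mutual information in place of energy. In the random networks simulated by Draper *et al.* [5], this reduced the average delay from 21.52 seconds, for the shortest path, to 12.54 seconds. Urgaonkar and Neely [14] gave an exact algorithm of exponential complexity, along with heuristics. Approximation algorithms are known for receivers that do not accumulate across time slots [2].

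The closest earlier work is by Khabbazian and Gharouni Saffar [9], who bounded the gain for broadcast over all planar placements. They showed that it is bounded for $\alpha>2$ and is $\Theta(\log n)$ for $\alpha=2$. Before their work, the gain for general placements had been analyzed only on a line. Their upper bounds also apply with fewer destinations, since every schedule is a broadcast to the nodes that take part in it.

For a single destination at $\alpha=2$, these results leave the gain anywhere between a constant and $\log n$. They do not cover higher dimensions, smaller exponents, or delay under mutual-information accumulation. To our knowledge, these questions have remained open.

### B. Summary of Results

Our aim is to find the largest gain over all networks of a given size. We first allow arbitrary channel gains. Theorem 1 shows that, for one destination, the largest gain is $\ln n+O(\ln\ln n)$.

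We then take $n$ nodes in $\mathbb R^d$, with channel gains that decay as the $\alpha$th power of distance. Theorems 2–4 give the following orders, uniformly in the number $k$ of destinations, $1\le k<n$.

| Exponent | Largest gain |
|---|---|
| $\alpha>d$ | $\Theta(1)$ |
| $\alpha=d\ge2$ | $\Theta(\log(k+1))$ |
| $1\le\alpha<d$, or $\alpha=d=1$ | $\Theta(\log n)$ |

The result of [9] is the case $d=2$, $\alpha\ge2$, $k=n-1$. Our main contribution is the middle row: at the critical exponent, the gain is governed by the number of destinations, and no number of additional relays can raise its order. Theorem 5 shows that the same table describes mutual-information accumulation.

Two known techniques enter the converse proofs. We average decoding constraints over receivers and then bound the total contribution of each transmitter, as Jain, Kulkarni and Verdú [8, Theorem 1] do with uniform weights. For $\alpha\ge d$, our weights come from a variant of the moat construction of Goemans and Williamson [6]. Averaging alone loses a constant at each spatial scale. Lemmas 2 and 3 remove this loss at small scales.

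Section II describes the model, and Section III treats arbitrary channel gains. Section IV introduces a multihop algorithm and the cuts used to analyze it. Section V treats networks with path loss, and Section VI treats mutual-information accumulation.

## II. System Model

### A. Channel Model

Let $V$ be a set of $n\ge2$ nodes, and let $g(u,v)\ge0$ be the channel gain from $u$ to $v$. Transmissions are orthogonal, and a node may transmit only after decoding the message. If $u$ spends an amount $p(u)$ of a resource, then $v$ collects $p(u)g(u,v)$. The decoding threshold is one. This model has two standard interpretations.

- *Energy accumulation* [4], [11]. Here $g$ is the power gain, and $p$ is the energy per bit in units of $N_0\ln2$, the wideband decoding threshold [15].
- *Mutual-information accumulation* [5], [14]. Here $g$ is the link capacity divided by the message length, and $p$ is the duration of the transmission. One node transmits at a time, so the sum of the durations is the delay.

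### B. Problem Setup

A source $s$ has a message for a set $\mathcal D\subseteq V\setminus\{s\}$ of $k\ge1$ destinations. A *schedule* consists of a set $X\supseteq\mathcal D\cup\{s\}$, a total order $\prec$ on $X$ that begins with $s$, and a function $p:X\to[0,\infty)$. Its cost is $P=\sum_xp(x)$. It is an *accumulative schedule* if

$$\sum_{x\prec y}p(x)g(x,y)\ge1\qquad\text{for all }y\in X\setminus\{s\}.\tag{1}$$

It is a *multihop schedule* if (1) holds with the sum replaced by a maximum.

We assume that such schedules exist, and denote their minimum costs by $E_{\rm acc}$ and $E_{\rm hop}$. The gain from accumulation is

$$\Gamma\triangleq E_{\rm hop}/E_{\rm acc}\ge1 .$$

The *length* of the link $(u,v)$ is $1/g(u,v)$. For one destination, $E_{\rm hop}$ is the length of a shortest path from the source to it.

## III. A Lower Bound on the Minimum Energy in Arbitrary Networks

**Theorem 1.** *In every network with $n$ nodes and one destination,*

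$$\Gamma\le1+\ln(n-1)+\ln\bigl(2+2\ln(n-1)\bigr).$$

*There are networks with $n$ nodes and symmetric gains for which $\Gamma\ge\ln n-2\ln\ln n-O(1)$.*

The rationale is that the message must cross every level of the shortest-path distance from the source. A transmitter that lies an amount $u$ below a level has gain at most $1/u$ across that level.

*Proof of converse.* Let $t$ be the destination and $f(v)$ the shortest-path distance from $s$ to $v$. Put $L=f(t)=E_{\rm hop}$ and $m=n-1$. Take an optimal accumulative schedule, of cost $P\le L$. Only nodes that precede $t$ transmit, so there are at most $m$ transmitters.

For $0<r\le L$, let $y$ be the first scheduled node with $f(y)\ge r$. Every $x\prec y$ has $f(x)<r$. Since $f(y)\le f(x)+1/g(x,y)$, we have $g(x,y)\le1/(r-f(x))$. Thus (1) implies

$$\sum_{x:\,f(x)<r}\min\Bigl\{1,\frac{p(x)}{r-f(x)}\Bigr\}\ge1.$$

Integrating over $r$ gives

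$$L\le\sum_{x:\,p(x)>0}p(x)\Bigl(1+\ln\frac L{p(x)}\Bigr)\le P\Bigl(1+\ln\frac{mL}P\Bigr),$$

where the second step is Jensen's inequality. Hence $\Gamma\le1+\ln m+\ln\Gamma$. As $\ln\Gamma\le\Gamma/2$, we get $\Gamma\le2+2\ln m$. Substituting this into the term $\ln\Gamma$ proves the bound.

*Proof of achievability.* Take the nodes $0,\dots,m$, with source $0$, destination $m$, and $g(i,j)=1/|i-j|$. Then $E_{\rm hop}=m$. For large $m$, put $b=\lceil m/\ln^2m\rceil$ and $H_b=\sum_{u=1}^b1/u$.

Use the natural order, with $p(0)=b$ and $p(i)=1/H_b$ for $i\ge1$. The nodes $j\le b$ decode from the source alone. Every later node collects one unit from its $b$ immediate predecessors. So all nodes decode, and

$$E_{\rm acc}\le b+m/H_b.\tag{2}$$

This gives $\Gamma\ge H_b-O(1)$. ∎

*Remark:* That $\Gamma$ is unbounded was shown in [4]. Theorem 1 gives its exact growth rate. It also shows that Dijkstra's algorithm is a $(1+o(1))\ln n$-approximation for the routing problem of [4] and for the minimum delay problem of [14].

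## IV. Tree Algorithm

In this section the gains are symmetric and positive. We call $Z=\mathcal D\cup\{s\}$ the set of *terminals*.

*1) Description of the algorithm:* We use the classical Steiner tree heuristic [10]. Compute a minimum spanning tree of $Z$ under the shortest-path distance, and replace its edges by shortest paths. Take a spanning tree of their union, rooted at $s$. Each node transmits once, with energy equal to the length of its longest link to a child. For $k=1$, this is shortest-path routing.

*2) Energy consumption:* Fix an accumulative schedule with node set $X$. Let $\delta$ be the shortest-path metric using only the nodes of $X$, and let $M$ be the length of a minimum spanning tree of $(Z,\delta)$. The algorithm may use all of $V$, so its cost is at most $M$. In particular,

$$E_{\rm hop}\le M.\tag{3}$$

*3) Cuts:* For $r>0$, join two terminals when their $\delta$-distance is at most $3r$. A *cut* is a pair $(r,T)$, where $T$ is a component of this graph that does not contain $s$. Its *region* is

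$$W(r,T)=\{x\in X:\delta(x,T)\le r\}.$$

The source lies in no region. The *entry node* of a cut is the first node of its region in the order $\prec$.

We measure sets of cuts by Lebesgue measure in $r$ and counting measure in $T$. Let $\nu(y)$ be the measure of the cuts with entry node $y$. Put $f(x)=\delta(x,Z)$, and note that $|f(u)-f(v)|\le\delta(u,v)$.

**Lemma 1.**

*(a) $\sum_y\nu(y)=M/3$.*

*(b) For each $r$ there are at most $k$ cuts, and their regions are at $\delta$-distance greater than $r$ from one another.*

*(c) If the region of $(r,T)$ contains $u$ but not $v$, then $f(u)\le r<f(u)+\delta(u,v)$. For given $u$ and $v$, such cuts have measure at most $\delta(u,v)$.*

*Proof.* Let $\kappa(a)$ be the number of components when terminals at distance at most $a$ are joined. Kruskal's algorithm gives $M=\int_0^\infty(\kappa(a)-1)\,da$, which proves (a). Distinct components are more than $3r$ apart, which proves (b).

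In (c), the terminals outside $T$ are more than $2r$ from $u$. Hence $f(u)=\delta(u,T)\le r$, while $r<\delta(v,T)\le f(u)+\delta(u,v)$. By (b), each $r$ has at most one cut whose region contains $u$. ∎

## V. Networks with Path Loss

### A. Path Loss Model

The nodes are now distinct points of $\mathbb R^d$, and

$$g(u,v)=|u-v|^{-\alpha},\qquad\alpha\ge1.$$

Let $\Gamma^*(n,k)$ be the supremum of $\Gamma$ over all placements of $n$ nodes with $k$ destinations. The letter $C$ denotes constants that depend only on $d$ and $\alpha$ and may change from line to line. Balls are closed. Dilating a placement by $\lambda$ multiplies all costs by $\lambda^\alpha$, so we may normalize the cost of a schedule as we wish.

Fix an accumulative schedule of cost $P$. Let $\mu(B)$ be the total energy spent by the nodes in a set $B$. For $y\in X\setminus\{s\}$, let $\rho(y)$ be the Euclidean distance from $y$ to the nearest earlier node. For each integer $i$, define

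$$\theta_y(i)=\begin{cases}2^{-i\alpha}\mu\bigl(B(y,2^i)\bigr),&2^i\ge\rho(y),\\0,&\text{otherwise.}\end{cases}$$

An earlier node at a distance in $(2^{i-1},2^i]$ has gain at most $2^\alpha2^{-i\alpha}$. Thus (1) gives $\sum_i\theta_y(i)\ge3c_0$, where $c_0=2^{-\alpha}/3$. Also $\sum_{i>I}\theta_y(i)\le P2^{-I\alpha}$. Therefore,

$$\sum_{i\le I}\theta_y(i)\ge2c_0\qquad\text{whenever }2^{I\alpha}\ge P/c_0.\tag{4}$$

If $y$ is the entry node of $(r,T)$, then its nearest earlier node lies outside the region. By Lemma 1(c),

$$0\le r-f(y)<\rho(y)^\alpha,\qquad\nu(y)\le\rho(y)^\alpha.\tag{5}$$

The next lemma bounds the total weight of receivers by the transmitted energy, with no dependence on the number of scales.

**Lemma 2.** *Let $0<R_0\le\infty$, and let $\omega$ be a nonnegative weight function on $X\setminus\{s\}$. Suppose that, for every ball $B$ of radius $R\le2R_0$ and every integer $J\ge0$,*

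$$\omega\bigl(\{y\in B:\rho(y)\le2^{-J}R\}\bigr)\le AR^\alpha(J+1)^{-3/2}.\tag{6}$$

*Then the set $Y=\{y:\sum_{i:\,2^i\le R_0}\theta_y(i)\ge c_0\}$ satisfies $\omega(Y)\le CAP$.*

*Proof.* Appendix A. ∎

### B. Large Exponents

**Theorem 2.** *If $\alpha>d$, then $1\le\Gamma^*(n,k)\le C$.*

*Proof.* The nodes with $\rho(y)\in(\sigma/2,\sigma]$ are more than $\sigma/2$ apart. A ball $B$ of radius $R\ge\sigma$ therefore contains at most $(5R/\sigma)^d$ of them. Using (5) and summing over $\sigma=2^{-j}R$ for $j\ge J$,

$$\nu\bigl(\{y\in B:\rho(y)\le2^{-J}R\}\bigr)\le5^dR^\alpha\sum_{j\ge J}2^{-j(\alpha-d)}\le CR^\alpha(J+1)^{-3/2}.$$

Apply Lemma 2 with $\omega=\nu$ and $R_0=\infty$. In this case $Y=X\setminus\{s\}$, so Lemma 1(a) gives $M\le CP$. The result follows from (3). ∎

### C. The Critical Exponent

**Theorem 3.** *If $\alpha=d\ge2$, then for all $1\le k<n$,*

$$C^{-1}\log(k+1)\le\Gamma^*(n,k)\le C\log(k+1).$$

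*The tree algorithm has cost at most $C\log(k+1)\,E_{\rm acc}$.*

The packing argument of Theorem 2 gives no decay in $J$ when $\alpha=d$. We replace it by the following lemma.

**Lemma 3.** *Let $d\ge2$, let $S\subset[0,1)^d$ be finite, and let $f:S\to\mathbb R$ satisfy $|f(u)-f(v)|\le|u-v|^d$. For every integer $J\ge0$, the $2^{-dJ}$-neighborhood of $f(S)$ has Lebesgue measure at most $C(J+1)^{-3/2}$.*

*Proof.* Appendix B. ∎

A rationale for Lemma 3 is as follows. Where $S$ fills space densely, short steps are so cheap that $f$ is almost constant. So $f$ can vary only across holes in $S$, and there is not enough volume for large holes at many scales.

The lemma is a quantitative relative of the endpoint Morse–Sard theorem of Bates [3]; see also Yomdin's entropy estimates [17]. Our argument needs a decay exponent greater than one, and we prove it directly.

*Proof of converse.* Fix an accumulative schedule, and normalize its cost to $P=k$. Let $I$ be the least integer with $2^{Id}\ge k/c_0$. Then $1\le I\le C\log(k+1)$. By (4), every node other than the source belongs to at least one of the sets

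$$Y_{\rm far}=\Bigl\{y:\sum_{i=1}^I\theta_y(i)\ge c_0\Bigr\},\qquad Y_{\rm near}=\Bigl\{y:\sum_{i\le0}\theta_y(i)\ge c_0\Bigr\}.$$

We bound the weight of each set in turn.

*1) The set $Y_{\rm far}$.* We first claim that, for every ball $B$ of radius $R$,

$$\nu\bigl(\{y\in B:\rho(y)\le R\}\bigr)\le CR^d.\tag{7}$$

There is a surjection $\gamma:[0,1]\to[0,1]^d$ with $|\gamma(a)-\gamma(b)|^d\le C|a-b|$ [12]. Let $2B$ be the concentric ball of radius $2R$. Ordering the points of $X\cap2B$ along a scaled copy of $\gamma$ gives a sequence $u_1,u_2,\dots$ with

$$\sum_j|u_j-u_{j+1}|^d\le CR^d.$$

Each cut counted in (7) separates its entry node from the nearest earlier node, and both nodes lie in $2B$. Hence it separates some consecutive pair $u_j,u_{j+1}$. By Lemma 1(c), the cuts separating this pair have measure at most $2|u_j-u_{j+1}|^d$. This proves (7).

Now average over the receivers:

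$$\begin{aligned}
c_0\,\nu(Y_{\rm far})&\le\sum_y\nu(y)\sum_{i=1}^I\theta_y(i)\\
&=\sum_{i=1}^I\sum_xp(x)\,2^{-id}\,\nu\bigl(\{y\in B(x,2^i):\rho(y)\le2^i\}\bigr)\\
&\le CIP.
\end{aligned}\tag{8}$$

The equality exchanges the order of summation, and the last step is (7).

*2) The set $Y_{\rm near}$.* By Lemma 1(b), the cuts with $r\le4^d$ have measure at most $4^dk=4^dP$. Let $\omega(y)$ be the measure of the cuts with entry node $y$ and $r>4^d$. We verify (6) for $\omega$, with $R_0=1$.

Let $B$ have radius $R\le2$. Any two scheduled nodes in $B$ are at $\delta$-distance at most $4^d$. By Lemma 1(b), for each $r>4^d$ at most one region meets $B$. The left side of (6) is therefore the Lebesgue measure of a set of values of $r$.

By (5), all these values are within $(2^{-J}R)^d$ of $f(X\cap B)$. Moreover,

$$|f(u)-f(v)|\le\delta(u,v)\le|u-v|^d.$$

Enclose $B$ in a half-open cube of side $4R$. Rescale space by $(4R)^{-1}$ and $f$ by $(4R)^{-d}$. Lemma 3 then bounds the left side of (6) by $C(4R)^d(J+1)^{-3/2}$, as required. Lemma 2 gives $\omega(Y_{\rm near})\le CP$, and hence

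$$\nu(Y_{\rm near})\le4^dP+CP.\tag{9}$$

Combining (8), (9) and Lemma 1(a), we obtain $M\le CP\log(k+1)$. By Section IV, this bounds both the cost of the tree algorithm and $E_{\rm hop}$.

*Proof of achievability.* The logarithmic gain in planar broadcast is known [9], [13]. We give a construction for general $d$ and $k$.

Since $\Gamma\ge1$, we may assume that $L=\lfloor k^{1/d}\rfloor\ge3$. Place nodes on the grid $\{0,\dots,L-1\}^d$. The origin is the source, and the other grid points are destinations. Place all remaining nodes, including any remaining destinations, within distance $1/4$ of the source.

In a multihop schedule, a transmission of energy $R^d$ can serve a grid point other than the source only if $R\ge3/4$. It then reaches at most $(2R+1)^d\le(4R)^d$ grid points. Hence

$$E_{\rm hop}\ge4^{-d}(L^d-1).$$

For an accumulative schedule, order the nodes by $\|y\|_\infty$. Give the source the energy $(dL)^{d/2}$, which reaches every node with $\|y\|_\infty\le\sqrt L$. Give every other grid node the smaller energy $q=2d^{d/2}/\ln L$.

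Let $\|y\|_\infty=\tau>\sqrt L$. For each $u=1,\dots,\tau$, at least $u^{d-1}$ grid points of norm less than $\tau$ lie at $\ell_\infty$-distance $u$ from $y$. To see this, lower one maximal coordinate of $y$ by $u$. Each other coordinate then has at least $u$ admissible values. So $y$ collects at least

$$q\sum_{u=1}^\tau u^{d-1}(\sqrt d\,u)^{-d}\ge q\,d^{-d/2}\ln\sqrt L=1.$$

Thus $E_{\rm acc}\le(dL)^{d/2}+qL^d\le CL^d/\ln L$, and $\Gamma\ge C^{-1}\log(k+1)$. ∎

*Remark:* For $d=\alpha=2$ and $k=1$, Theorem 3 says that the shortest path is within an absolute constant of the best accumulative route, for every placement.

### D. Small Exponents

**Theorem 4.** *If $1\le\alpha<d$ or $\alpha=d=1$, then for all $1\le k<n$,*

$$C^{-1}\log n\le\Gamma^*(n,k)\le C\log n.$$

*Proof of converse.* Fix an accumulative schedule, and normalize its cost to $P=n$. Let $I$ be the least integer with $2^{I\alpha}\ge n/c_0$, so that $I\le C\log n$. We construct a multihop schedule with the same order $\prec$.

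Each node with $\rho(y)\le1$ is served by its nearest earlier node, at a total cost of at most $n=P$. Let $Y$ be the set of nodes with $\rho(y)>1$. By (4),

$$\sum_{i=1}^I\theta_y(i)\ge2c_0\qquad\text{for all }y\in Y.\tag{10}$$

In particular, $\rho(y)\le2^I$.

Consider the dyadic cubes $Q$ with sides $\ell(Q)\in\{2,4,\dots,2^I\}$. Say that $Q$ *covers* $y\in Y$ if $y\in Q$ and $\ell(Q)\ge\rho(y)$. Let $\mathcal Q$ be a family that covers all of $Y$ and minimizes

$$M'=\sum_{Q\in\mathcal Q}\ell(Q)^\alpha.$$

The cubes form a forest under inclusion. Attach each $y\in Y$ as a leaf to the smallest cube that covers it, and give each cube $Q$ the capacity $\ell(Q)^\alpha$. A family of cubes covers $Y$ exactly when it separates the roots from these leaves. As in the proof of Frostman's lemma, the max-flow min-cut theorem gives weights $\sigma(y)\ge0$ with

$$\sum_{y\in Y}\sigma(y)=M',\qquad\sum_{y\text{ covered by }Q}\sigma(y)\le\ell(Q)^\alpha\quad\text{for every }Q.$$

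Let $3Q$ be the closed concentric cube of side $3\ell(Q)$. If $Q$ covers $y$ and has side $2^i$, then $\theta_y(i)\le\mu(3Q)/\ell(Q)^\alpha$. Averaging (10) with the weights $\sigma$ gives

$$2c_0M'\le\sum_Q\mu(3Q)\le4^dIP.$$

For each $Q\in\mathcal Q$, let the first scheduled node in $3Q$ transmit with energy $(3\sqrt d\,\ell(Q))^\alpha$. This reaches all of $3Q$. If $Q$ covers $y$, then $3Q$ contains a node earlier than $y$, so this transmitter precedes $y$. If a node is assigned several transmissions, it makes only the strongest. Hence

$$E_{\rm hop}\le P+CM'\le CP\log n.$$

*Proof of achievability.* There is a curve $\gamma:[0,1]\to\mathbb R^d$ such that

$$C^{-1}|a-b|\le|\gamma(a)-\gamma(b)|^\alpha\le C|a-b|\qquad\text{for all }a,b.$$

For $\alpha=1$, take a line segment. For $1<\alpha<d$, this is Assouad's generalization of the von Koch curve [1, Sec. 4].

Put $m=n-1$, and place node $i$ at $m^{1/\alpha}\gamma(i/m)$ for $i=0,\dots,m$. Let node $0$ be the source, and let $\mathcal D$ be any set of $k$ other nodes that includes $m$. All gains are within a constant factor of $1/|i-j|$.

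Every multihop schedule contains a path from $0$ to $m$, so $E_{\rm hop}\ge m/C$. The schedule that gave (2), multiplied by a constant, reaches every node. Thus $E_{\rm acc}\le Cm/\log m$ for large $m$. ∎

## VI. Mutual-Information Accumulation

For Gaussian links at a fixed common transmit power, the capacity at distance $r$ is proportional to $\ln(1+\beta r^{-\alpha})$, where $\beta>0$. A dilation makes $\beta=1$, and constant factors cancel in $\Gamma$. We therefore take

$$g(u,v)=G(|u-v|),\qquad G(r)=\ln(1+r^{-\alpha}).$$

Let $\widetilde\Gamma(n,k)$ be the supremum of $\Gamma$ in this model. Let $\Phi(n,k)$ be $1$, $\log(k+1)$ or $\log n$, according to whether Theorem 2, 3 or 4 applies.

**Theorem 5.** *For all $d\ge1$, $\alpha\ge1$ and $1\le k<n$,*

$$C^{-1}\Phi(n,k)\le\widetilde\Gamma(n,k)\le C\,\Phi(n,k).$$

*Proof of converse.* Fix an accumulative schedule of cost $P$. Let $y\in X$ and $0<a\le\min\{1,|y-s|\}$.

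For $0<\tau<a$, consider the first scheduled node in $B(y,\tau)$. It is not the source, it comes no later than $y$, and all its predecessors lie outside that ball. Applying (1) to this node and integrating over $\tau$ gives

$$a\le\sum_{x\prec y}p(x)\int_0^{\min\{a,|x-y|\}}G(|x-y|-\tau)\,d\tau.\tag{11}$$

Since $G$ is decreasing and $G(u)\le G(a)+\alpha\ln(a/u)$ for $u\le a$, each integral in (11) is at most

$$\int_0^aG(u)\,du\le a\bigl(G(a)+\alpha\bigr)\le Ca\,G(a).\tag{12}$$

The last step uses $G(a)\ge\ln2$.

*Case 1: All destinations are within distance one of the source.* Let $y$ be the farthest destination and $a=|y-s|$. By (11) and (12), $1/G(a)\le CP$. One transmission of duration $1/G(a)$ reaches all the destinations.

*Case 2: Some destination is farther away.* Scan $X$ in the order $\prec$, and keep a node if it is at distance at least one from all nodes kept so far. Assign each $x\in X$ to a kept node $\pi(x)\preceq x$ with $|x-\pi(x)|<1$.

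For a kept node $y\ne s$, use (11) with $a=1$. Each integral is at most $C(1+|x-y|)^{-\alpha}$. This follows from (12) when $|x-y|\le2$, and from $G(r)\le r^{-\alpha}$ otherwise. If $x\prec y$, then $\pi(x)\prec y$ and $|\pi(x)-y|\le1+|x-y|$. Therefore,

$$p'(z)=C\sum_{x:\,\pi(x)=z}p(x)$$

defines an accumulative schedule on the kept nodes for the gains $r^{-\alpha}$ of Section V.

Take $\pi(\mathcal D)\setminus\{s\}$, which is nonempty, as its destination set. Theorems 2–4 give a multihop schedule on the kept nodes of cost at most $C\Phi(n,k)P$. The kept nodes are at least one apart, so every useful transmission in that schedule has energy $R^\alpha$ with $R\ge1$.

Replace each such transmission by one of duration

$$1/G(2R)\le(2R)^\alpha/\ln2.$$

The new transmission has range $2R\ge R+1$. It therefore reaches all nodes assigned to the kept nodes that the old one reached. The transmission of the source also reaches the nodes assigned to $s$. All destinations decode, and $E_{\rm hop}\le C\Phi(n,k)P$.

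*Proof of achievability.* Dilate any fixed placement by $\lambda\to\infty$. Since $\lambda^\alpha G(\lambda r)\to r^{-\alpha}$ for each of its finitely many distances, its gain tends to the gain in the model of Section V. Hence $\widetilde\Gamma(n,k)\ge\Gamma^*(n,k)$. ∎

## VII. Discussion and Conclusion

We determined the order of the largest gain from accumulation for every dimension, every exponent $\alpha\ge1$, and every number of destinations. Above the critical exponent, the gain is bounded. Below it, a fractal chain of relays yields a logarithmic gain even for one destination. At the critical exponent in two or more dimensions, a large gain requires many destinations.

The bounds are also guarantees for simple algorithms. For $\alpha\ge d\ge2$, shortest-path routing is within a constant factor of the best accumulative route. This holds both for energy and for delay, and for delay the constant does not depend on the transmit power. For arbitrary gains, the worst-case factor is asymptotic to $\ln n$.

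Our results concern relays that decode before forwarding and that transmit orthogonally. They do not bound coherent beamforming or the forwarding of undecoded observations. We have not optimized the constants in Theorems 2–5, and we do not know whether the geometric routing problem has a polynomial-time approximation scheme.

## Appendix A: Proof of Lemma 2

Let $y\in Y$ and $i_y=\lceil\log_2\rho(y)\rceil$. Divide the integers $i\ge i_y$ into blocks $b=0,1,\dots$, where block $b$ consists of the $2^b$ integers with

$$2^b\le i-i_y+1<2^{b+1}.$$

Put $c_1=c_0(1-2^{-1/4})$, so that $\sum_bc_12^{-b/4}=c_0$. Some block $b$ contributes at least $c_12^{-b/4}$ to the sum that defines $Y$. One of its terms is then at least $c_12^{-5b/4}$. So there is a radius $R_y\le R_0$ with

$$\mu\bigl(B(y,R_y)\bigr)\ge c_12^{-5b/4}R_y^\alpha,\qquad\rho(y)\le2^{1-2^b}R_y.\tag{13}$$

Fix one such pair $(b,R_y)$ for each $y$, and let $Y_b$ be the set of nodes with a given $b$.

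Scan $Y_b$ in order of decreasing $R_y$. Select a node if its ball $B(y,R_y)$ is disjoint from the balls of the nodes already selected. Every $y\in Y_b$ then lies in $B(z,2R_z)$ for some selected $z$ with $R_z\ge R_y$. By (13), it also satisfies $\rho(y)\le2^{-2^b}(2R_z)$.

Apply (6) to each of these larger balls, with $J=2^b$. Summing over the selected nodes,

$$\begin{aligned}
\omega(Y_b)&\le A\,2^{-3b/2}\sum_z(2R_z)^\alpha\\
&\le A\,2^\alpha c_1^{-1}2^{-b/4}\sum_z\mu\bigl(B(z,R_z)\bigr)\\
&\le A\,2^\alpha c_1^{-1}2^{-b/4}P.
\end{aligned}$$

The second step is (13), and the third holds because the selected balls are disjoint. Summing over $b$ completes the proof. ∎

## Appendix B: Proof of Lemma 3

Let $N(J)$ be the supremum of the measure in the statement, over all admissible $S$ and $f$. The function $N$ is nonincreasing, and $N(0)\le d^{d/2}+2$. We show that, for all large $J$,

$$N(2J)\le\tfrac14N(J)+C\Bigl(\frac{\log J}J\Bigr)^2.\tag{14}$$

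Given (14), the numbers $a_l=2^{3l/2}N(2^l)$ satisfy $a_{l+1}\le2^{-1/2}a_l+C$ for large $l$. They are therefore bounded, and the lemma follows by monotonicity.

Fix $S$ and $f$. For $F\subseteq[0,1)^d$, let $\Lambda(F)$ be the measure of the $2^{-2dJ}$-neighborhood of $f(S\cap F)$. The set function $\Lambda$ is subadditive, and we must bound $\Lambda([0,1)^d)$. Rescaling shows that every dyadic cube $Q$ of side at least $2^{-J}$ satisfies

$$\Lambda(Q)\le|Q|\,N(J),\tag{15}$$

where $|Q|$ is its volume.

*1) Choice of a scale.* Put

$$\eta=\frac1{8(d+1)},\qquad w=\lceil2\log_2J\rceil,\qquad h=2^{-w},\qquad v=\frac{2w}{\eta J}.$$

Take $J$ large enough that $v\le\eta$. This also gives $w\le J$.

Let $U_j$ be the total volume of the dyadic cubes of side $2^{-j}$ that meet $S$. These numbers are nonincreasing and lie in $[0,1]$. Since $\lfloor J/w\rfloor\ge J/(2w)$, there is a $j$ with $j+w\le J$ and

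$$U_j-U_{j+w}\le2w/J.$$

Divide each cube $Q$ of side $2^{-j}$ that meets $S$ into $h^{-d}$ dyadic *cells*. Let $v_Q$ be the fraction of its cells that contain no point of $S$. Then

$$\sum_Q|Q|\,v_Q\le2w/J=\eta v.$$

The cubes with $v_Q>v$ have total volume at most $\eta$. By (15), their total contribution to $\Lambda$ is at most $\eta N(J)$.

*2) Oscillation along a row.* Let $Q$ have $v_Q\le v$. Rescale $Q$ to the unit cube and divide $f$ by $|Q|$, so that the cells have side $h$.

A *row* is a line of $1/h$ cells parallel to a coordinate axis. Call it *good* if at most a fraction $v/\eta$ of its cells are empty. By Markov's inequality, at most a fraction $\eta$ of the rows in each direction fail to be good.

Any two points of $S$ in a good row can be joined by at most $1/h$ steps through points of $S$ in successive nonempty cells. A step that skips $e$ empty cells has length at most $eh+(d+1)h$. The quantities $eh$ sum to at most $v/\eta$ along the row, so their $d$th powers sum to at most $(v/\eta)^d$. Hence $f$ varies on a good row by at most

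$$\Delta=C\bigl((v/\eta)^d+h^{d-1}\bigr)\le C\Bigl(\frac{\log J}J\Bigr)^2.\tag{16}$$

The last inequality is where we use $d\ge2$.

*3) Oscillation on most of a cube.* Choose two cells $q$ and $q'$ independently and uniformly. Pass from $q$ to $q'$ by changing one coordinate at a time, in a fixed order. This route has $d+1$ corner cells, each uniformly distributed. It uses $d$ rows, each uniformly distributed among the rows in its direction.

With probability at least

$$1-(d+1)v-d\eta\ge1-(2d+1)\eta,$$

all the corner cells are nonempty and all the rows are good. So there is a fixed $q$ for which this holds for all but a fraction $(2d+1)\eta$ of the cells $q'$. By (16), the values of $f$ on all the nonexceptional cells lie in one interval of length $2d\Delta$.

Undo the scaling. The nonexceptional cells together contribute at most

$$2d\Delta|Q|+2\cdot2^{-2dJ}\le|Q|\bigl(2d\Delta+2^{1-dJ}\bigr)$$

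to $\Lambda(Q)$. The exceptional cells have side $2^{-j-w}\ge2^{-J}$. By (15), they contribute at most $(2d+1)\eta|Q|N(J)$.

Summing over $Q$ and adding the contribution from step 1,

$$\Lambda\bigl([0,1)^d\bigr)\le(2d+2)\eta\,N(J)+2d\Delta+2^{1-dJ}.$$

Since $(2d+2)\eta=1/4$, this proves (14). ∎
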